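\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Thermal free energy of the repulsive Fermi gas:\\
the rule valid to all orders and the third order in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive, to all orders of the thermal perturbative expansion, the rule giving the free energy $F$ of a dilute repulsive Fermi gas at fixed spin populations. The prescription proposed earlier, which keeps only the ground-state diagrams and evaluates them at the ideal gas chemical potentials, fails in the fourth order. We compute the missing term and show that it is strictly positive at every temperature. We then obtain the complete third order term of $F$ in closed form, for any spin and any populations, including the effective radius and the $p$-wave scattering length. It is a fugacity series with elementary coefficients, which after a conformal map converges at every nonzero temperature. As an application we show that, for zero-range and hard-sphere interactions, the free energy truncated at the third order has no Stoner transition above a certain temperature, whatever the coupling.

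\vskip0.1cm
\noindent{\em Keywords}: dilute Fermi gas, Stoner transition, free energy, effective field theory, fugacity expansion
\end{abstract}

\section{Introduction}

Fermions with the same spin projection do not scatter in the $s$-wave. A gas with a short range repulsion can therefore lower its interaction energy by polarizing, at a cost in kinetic energy and entropy. In the mean field approximation this produces the Stoner transition \cite{Stoner}, which for spin $1/2$ occurs at $T=0$ when $k_{\rm F}a_0=\pi/2$. Here $k_{\rm F}$ is the Fermi wave vector and $a_0$ the $s$-wave scattering length. The second order correction lowers the critical coupling and makes the transition discontinuous at low temperatures \cite{DM}, in agreement with the general argument of \cite{BKV}.

Higher orders are best organized by the effective field theory \cite{HF}. At $T=0$ the energy has been computed to the third order for arbitrary populations \cite{third} and to the fourth order for equal ones \cite{WDS}. Less is known at $T>0$. The second order term has long been available as a triple fugacity series \cite{LY}, and its effect on the transition has been studied for spin $1/2$ \cite{DM} and for higher spins \cite{HC}. Beyond that order, analytic results exist for individual virial coefficients \cite{BU,PU}.

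Grocholski and Chankowski \cite{GC1} set up the systematic thermal expansion of $F$ and evaluated it numerically to the second order. They checked through the third order that $F$ is given by those Feynman diagrams which contribute to the ground-state energy, evaluated with thermal propagators at the ideal gas chemical potentials, and they suggested that this holds in general. In \cite{GC2} they stated this prescription for all orders, resummed two classes of diagrams, and expressed the $a_0^3$ term for spin $1/2$ as multiple integrals to be computed numerically. The third order terms containing the effective radius $r_0$ and the $p$-wave scattering length $a_1$ were not included.

In this paper we go beyond these works in two ways. First, we find the rule valid to all orders, formula (\ref{tree}). It shows that the prescription of \cite{GC1,GC2} is false from the fourth order on, where it misses the term (\ref{Delta}). The tools used here are standard: the removal of tadpoles is the idea behind the two-particle point-irreducible expansion \cite{VC}, and the order by order Legendre transformation goes back to \cite{KL} (see also \cite{inv}). It is also known that anomalous diagrams reappear in the fourth order \cite{anom}. Our contribution is the exact correction to the prescription and its evaluation.

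Second, we compute the whole third order term analytically, for any spin, formulae (\ref{F3}) and (\ref{wpp})--(\ref{L}). To our knowledge this is the first extension of the series of \cite{LY} to the next order for all powers of the fugacities. All statements below concern the coefficients of the perturbative expansion; nothing is claimed about its convergence in the coupling.

\section{Perturbative expansion of the thermodynamic potential $\Omega$}

Consider fermions of mass $m_f$ with $g=2s+1$ spin projections $\sigma$, each with its own chemical potential $\mu_\sigma$. The effective interaction is
\begin{equation}
\hat V_{\rm int}=C_0\sum_{\sigma<\sigma'}\int d^3{\bf x}\,
\psi^\dagger_\sigma\psi^\dagger_{\sigma'}\psi_{\sigma'}\psi_\sigma+\hat V',
\label{Vint}
\end{equation}
where $\hat V'$ collects the operators with derivatives or more fields. All of them conserve each $\hat N_\sigma$. We use dimensional regularization, in which \cite{HF}
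\begin{equation}
C_0=\frac{4\pi\hbar^2a_0}{m_f},\qquad C_2=\frac12C_0a_0r_0,\qquad
C_2'=\frac{4\pi\hbar^2a_1^3}{m_f}.
\end{equation}
Here $C_2$ and $C_2'$ multiply the $s$- and $p$-wave operators with two derivatives. The order of a diagram is the total power of the lengths $a_0,r_0,a_1,\dots$ in its couplings. The difference $\Omega-\Omega^{(0)}$ is the sum of the connected vacuum diagrams.

Draw each $C_0$ vertex as two halves, one on the $\sigma$ line and one on the $\sigma'$ line. We call the vertex a {\em bridge} if separating its halves disconnects the diagram. Let
\begin{equation}
W(\mu)=W^{(2)}+W^{(3)}+W^{(4)}+\dots
\end{equation}
be the sum of the connected vacuum diagrams without bridges. It starts in the second order, since the vertex of the first order diagram is a bridge.

The momentum transferred between the halves of a bridge vanishes identically. At any other $C_0$ vertex it is a nontrivial combination of loop momenta. In the thermodynamic limit the bridges are therefore exactly the vertices generated by the zero momentum transfer part of (\ref{Vint}), which is $(C_0/V)\sum_{\sigma<\sigma'}\hat N_\sigma\hat N_{\sigma'}$.

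Give this part an independent coupling $c$ in place of $C_0$. Then $\Omega=\Omega^{(0)}+W$ at $c=0$, and for any $c$
\begin{equation}
\left(\frac{\partial\Omega}{\partial c}\right)_\mu
=\frac1V\sum_{\sigma<\sigma'}\langle\hat N_\sigma\hat N_{\sigma'}\rangle
=\frac1V\sum_{\sigma<\sigma'}N_\sigma N_{\sigma'},\qquad
N_\sigma=-\frac{\partial\Omega}{\partial\mu_\sigma}.
\label{dc}
\end{equation}
The covariance dropped in the second step contributes only $O(V^0)$ in each order. In terms of diagrams, (\ref{dc}) says that cutting a marked bridge leaves two independent sums, equal to $N_\sigma$ and $N_{\sigma'}$. It is thus a combinatorial identity and holds in dimensional regularization as well.

\section{Expansion of the free energy}

The free energy is the Legendre transform of $\Omega$, so $(\partial F/\partial c)_N=(\partial\Omega/\partial c)_\mu$. At fixed $N_\sigma$ the right hand side of (\ref{dc}) does not depend on $c$. Integrating from $c=0$ to $c=C_0$ gives
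\begin{equation}
F=F^{(1)}+\mathop{\rm stat}_\mu\Big\{\Omega^{(0)}(\mu)+W(\mu)+\sum_\sigma\mu_\sigma N_\sigma\Big\},
\qquad F^{(1)}=\frac{C_0}{V}\sum_{\sigma<\sigma'}N_\sigma N_{\sigma'},
\label{Leg}
\end{equation}
where ``stat'' denotes the stationary value. All diagrams with bridges, other than $F^{(1)}$, have dropped out.

Put $\mu_\sigma=\mu^{(0)}_\sigma+\delta_\sigma$, where $\mu_\sigma^{(0)}$ are the chemical potentials of the ideal gas with the same $N_\sigma$. Subscripts on $W$ and $\Omega^{(0)}$ will denote derivatives with respect to the chemical potentials, taken at $\mu^{(0)}$. Let $\kappa_\sigma=-\Omega^{(0)}_{\sigma\sigma}>0$. Since $\Omega^{(0)}$ has no mixed derivatives, (\ref{Leg}) becomes
\begin{align}
F&=F^{(0)}+F^{(1)}+W(\mu^{(0)})+\mathop{\rm stat}_\delta
\Big\{-\frac12\sum_\sigma\kappa_\sigma\delta_\sigma^2+U(\delta)\Big\},\label{tree}\\
U(\delta)&=W(\mu^{(0)}+\delta)-W(\mu^{(0)})
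+\sum_\sigma\sum_{m\ge3}\frac{\delta_\sigma^m}{m!}\,
\frac{\partial^m\Omega^{(0)}}{\partial\mu_\sigma^m}.\nonumber
\end{align}
The condition $\delta_\sigma=\kappa_\sigma^{-1}\partial U/\partial\delta_\sigma$ has a unique perturbative solution. Iterating it represents the last term of (\ref{tree}) in the usual way as the sum of all trees with at least one line, each divided by its symmetry factor. The lines carry $1/\kappa_\sigma$. The vertices are derivatives of $W$, or derivatives of $\Omega^{(0)}$ of order at least three.

Every such tree has at least two end points. Each end point is a derivative of $W$ and is at least of the second order. Hence trees first appear in the fourth order, and finitely many contribute to each order. With $d_\sigma=W^{(2)}_\sigma/\kappa_\sigma$,
\begin{align}
F^{(2)}&=W^{(2)},\qquad F^{(3)}=W^{(3)},\label{F23}\\
F^{(4)}&=W^{(4)}+\Delta,\qquad
\Delta=\sum_\sigma\frac{[W^{(2)}_\sigma]^2}{2\kappa_\sigma},\label{Delta}\\
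F^{(5)}&=W^{(5)}+\sum_\sigma d_\sigma W^{(3)}_\sigma,\\
F^{(6)}&=W^{(6)}+\sum_\sigma\Big(d_\sigma W^{(4)}_\sigma
+\frac{[W^{(3)}_\sigma]^2}{2\kappa_\sigma}
+\frac16d_\sigma^3\,\Omega^{(0)}_{\sigma\sigma\sigma}\Big)
+\frac12\sum_{\sigma,\sigma'}d_\sigma d_{\sigma'}W^{(2)}_{\sigma\sigma'}.
\end{align}

In the zero temperature formalism the operator generating the bridges acts as a number. Beyond the first order, the diagrams kept in the ground-state energy are therefore those of $W$ \cite{HF,WDS}. The prescription of \cite{GC1,GC2} thus amounts to omitting the last term of (\ref{tree}). Formula (\ref{F23}) recovers the cancellations verified in \cite{GC1}, now for any spin. The prescription is correct in the fourth order only if $\Delta=0$, and we show in Section 6 that $\Delta>0$.

\section{Computation of $F^{(2)}$ and $F^{(3)}$}

From now on all propagators are taken at $\mu^{(0)}$, and we use units $\hbar^2/2m_f=\beta=1$. Then $C_0=8\pi a_0$ and the thermal wavelength is $\lambda=\sqrt{4\pi}$. We write
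\[
\alpha=\frac{a_0}{\lambda},\qquad z_\sigma=e^{\beta\mu^{(0)}_\sigma},\qquad
n_\sigma(\epsilon)=\frac{1}{1+e^\epsilon/z_\sigma},\qquad
\bar F=\frac{\beta\lambda^3F}{V},
\]
and $\int_{\bf k}=\int d^3{\bf k}/(2\pi)^3$. The fugacities are fixed by $\nu_\sigma\equiv\lambda^3N_\sigma/V=f_{3/2}(z_\sigma)$, where $f_p(z)=-{\rm Li}_p(-z)$. The labels $1,2,3,4$ stand for spin projections.

With $\xi_\sigma({\bf k})=k^2-\mu^{(0)}_\sigma$, the particle-particle and particle-hole blocks are
\begin{align}
A_{12}(\omega,{\bf q})&=\int_{\bf k}
\frac{1-n_1({\bf k}^2)-n_2(({\bf q}-{\bf k})^2)}{\xi_1({\bf k})+\xi_2({\bf q}-{\bf k})-\omega},\\
\Pi_{12}(\omega,{\bf q})&=\int_{\bf k}
\frac{n_2({\bf k}^2)-n_1(({\bf k}+{\bf q})^2)}{\xi_1({\bf k}+{\bf q})-\xi_2({\bf k})-\omega}.
\end{align}
In a diagram without bridges no line returns directly to its own $C_0$ vertex. Each spin projection present therefore visits at least two vertices. With three $C_0$ vertices, either two projections visit all three, in the same or in opposite directions, or three projections visit two each. Summing over the bosonic frequencies $\omega=i\omega_l$, the $C_0$ diagrams give
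\begin{align}
\frac{W^{(2)}}V&=-\frac{C_0^2}2\sum_{\rm pairs}\sum_l\int_{\bf q}A_{12}^2,\\
\frac{W^{(3)}}V\bigg|_{C_0}&=C_0^3\sum_l\int_{\bf q}\Big[\frac13\sum_{\rm pairs}
\big(A_{12}^3-\Pi_{12}^3\big)+\sum_{\rm triples}\Pi_{11}\Pi_{22}\Pi_{33}\Big].
\end{align}
Pairs and triples are unordered sets of distinct projections. The first two third order terms are the two diagrams found in \cite{GC1}. The last is the third order term of $\frac12{\rm Tr}\ln(1+{\cal C}\Pi)$, with ${\cal C}_{\sigma\sigma'}=C_0(1-\delta_{\sigma\sigma'})$ and $\Pi={\rm diag}(\Pi_{\sigma\sigma})$.

We define $w_2$ and $w_3$ by $\bar F^{(2)}=\alpha^2w_2$ and
\begin{align}
\bar F^{(3)}={}&\alpha^3w_3+\frac{3\pi}{\lambda^3}\Big(a_1^3+\frac{a_0^2r_0}2\Big)
\sum_{\sigma\ne\sigma'}f_{5/2}(z_\sigma)f_{3/2}(z_{\sigma'})
+\frac{6\pi a_1^3}{\lambda^3}\sum_\sigma f_{5/2}(z_\sigma)f_{3/2}(z_\sigma),\nonumber\\
w_3={}&\sum_{\rm pairs}\big(w^{pp}_{12}+w^{ph}_{12}\big)+\sum_{\rm triples}w^{\rm ring}_{123}.
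\label{F3}
\end{align}
The terms with $r_0$ and $a_1$ are the one-vertex diagrams of $C_2$ and $C_2'$. They follow by averaging the forward amplitudes over the ideal gas. These amplitudes are $(C_2+C_2')k^2$ for unlike spins and $2C_2'k^2$ for like spins, where ${\bf k}=({\bf k}_1-{\bf k}_2)/2$. The average is given by
\[
\int_{{\bf k}_1}\int_{{\bf k}_2}n_1n_2\,k^2=\frac{3}{8\lambda^6}
\big[f_{5/2}(z_1)f_{3/2}(z_2)+f_{3/2}(z_1)f_{5/2}(z_2)\big].
\]

For blocks $D_m$ with boundary values $D_m(\omega+i0)=X_m+iY_m$, deforming the contour of the frequency sum gives
\begin{equation}
\sum_lD_1D_2D_3=\sum_{\rm cyc}\int\frac{d\omega}{\pi}\,
\frac{Y_1}{e^\omega-1}\Big(X_2X_3-\frac13Y_2Y_3\Big),
\label{sum}
\end{equation}
and likewise $\sum_lD^2=2\int d\omega\,XY/[\pi(e^\omega-1)]$. Each $Y_m$ vanishes at $\omega=0$, so the Bose pole is harmless. The combination $X^2-Y^2/3$ is familiar from the ladder sum at $T=0$ \cite{Kaiser}; see also the discussion of principal values in \cite{GC2}. The factor $Y/[\pi(e^\omega-1)]$ is the momentum integral of an energy delta function, weighted by $n_1n_2$ for $A_{12}$ and by $n_1(1-n_2)$ for $\Pi_{12}$.

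Both blocks can be expressed through one function and its Hilbert transform:
\begin{equation}
\ell_\sigma(x)=\ln\big(1+z_\sigma e^{-x^2}\big),\qquad
h_\sigma(x)=\frac1\pi\,{\rm P}\!\int dx'\,\frac{\ell_\sigma(x')}{x-x'}.
\end{equation}
Here $\ell_\sigma$ is even and $h_\sigma$ is odd. Integrals over $x$ and $y$ run over the whole real line.

\vskip0.2cm
\noindent{\em The particle-particle diagram.} For the on-shell pair ${\bf k}_1,{\bf k}_2$ put $q=|{\bf k}_1+{\bf k}_2|=x-y$ and $2k=|{\bf k}_1-{\bf k}_2|=x+y$. The angular integration gives
\[
\int_{\bf u}\frac{n_\sigma(({\bf q}/2+{\bf u})^2)}{2(u^2-k^2-i0)}
=\frac1{16\pi q}\int_{-\infty}^\infty\frac{du}{\pi}\,\ell_\sigma(u-q/2)
\Big(\frac1{u-k-i0}+\frac1{u+k+i0}\Big),
\]
and the vacuum part of $A_{12}$ is $ik/8\pi$. With $\ell=\ell_1+\ell_2$ and $h=h_1+h_2$,
\begin{equation}
16\pi q\,A_{12}=h(y)-h(x)+i\big[x^2-y^2+\ell(x)-\ell(y)\big].
\end{equation}
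At fixed $x$ and $y$, the energy ${\bf k}_1^2$ is uniformly distributed between $y^2$ and $x^2$, and ${\bf k}_1^2+{\bf k}_2^2=x^2+y^2$. The physical region $x\ge|y|$ is a quarter of the plane. For a function $\Phi$ invariant under $x\leftrightarrow y$ and under $(x,y)\to(-x,-y)$, as $X$ and $Y^2$ are, we therefore have
\begin{align*}
\int_{{\bf k}_1}\int_{{\bf k}_2}n_1n_2\,\Phi&=\frac1{64\pi^4}\int dx\,dy\,(x^2-y^2)^2M\,\Phi,\\
M(x,y)&=\int_0^1dv\,n_1\big(vx^2+(1-v)y^2\big)\,n_2\big((1-v)x^2+vy^2\big).
\end{align*}
Using (\ref{sum}) and the symmetries of $M$, we obtain
\begin{align}
w_2&=\frac4{\sqrt\pi}\sum_{\rm pairs}\int dx\,dy\,(x^2-y^2)\,M\,x\,h(x),\label{w2int}\\
w^{pp}_{12}&=2\int dx\,dy\,(x+y)^2M\Big\{[h(x)-h(y)]^2
-\frac13\big[x^2-y^2+\ell(x)-\ell(y)\big]^2\Big\}.\label{ppint}
\end{align}

\vskip0.2cm
\noindent{\em The particle-hole diagrams.} Let $x$ be the component of the on-shell momentum ${\bf k}$ along ${\bf q}$, and let $y=x+q$. Integrating over the transverse momenta gives
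\begin{equation}
16\pi q\,\Pi_{12}=h_1(y)-h_2(x)+i\big[\ell_2(x)-\ell_1(y)\big]\equiv\tilde X+i\tilde Y,
\end{equation}
and turns the weight $n_1(1-n_2)$ into $[\ell_1(y)-K_{12}(y,x)]/4\pi$, where
\[
K_{12}(y,x)=\int_0^\infty du\,n_1(y^2+u)\,n_2(x^2+u).
\]
The factor $q^2$ of the measure cancels against the two remaining blocks. Each cyclic term of (\ref{sum}) then contributes to $\beta\lambda^3C_0^3\sum_l\int_{\bf q}\Pi\Pi'\Pi''$ the amount
\begin{equation}
4\alpha^3\lim_{Q\to\infty}\int_{-Q}^Qdq\int dy\,\big[\ell_1(y)-K_{12}(y,x)\big]
\Big(\tilde X'\tilde X''-\frac13\tilde Y'\tilde Y''\Big),
\label{cyc}
\end{equation}
where $\Pi=\Pi_{12}$. We have used the symmetry $(x,y)\to(-x,-y)$ to include $q<0$.

Consider first the part of (\ref{cyc}) proportional to $\ell_1(y)$. The terms depending on $y$ alone cancel in the cyclic sum, because
\[
\sum_{\rm cyc}\int dy\,\ell_1\Big(h_2h_3-\frac13\ell_2\ell_3\Big)
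=-{\rm Re}\int dy\prod_{m=1}^3(\ell_m+ih_m)=0 .
\]
Indeed, each $\ell_m+ih_m$ is analytic in the upper half plane and falls off as $1/y$. The terms linear in $h(x)$ vanish as $Q\to\infty$, since $h$ is odd. In the rest we use $\int h_2h_3=\int\ell_2\ell_3$. In the part proportional to $K_{12}$, which is even in $x$ and in $y$ separately, the products $h(x)h(y)$ drop out. With
\begin{align}
I_{1;23}&=\int dy\,\ell_1(y)\int dx\,\ell_2(x)\ell_3(x),\nonumber\\
J_{12;34}&=\int dx\,dy\,K_{12}(y,x)\Big[h_3(y)h_4(y)-\frac13\ell_3(y)\ell_4(y)\Big],\label{IJL}\\
L_{12;34}&=\int dx\,dy\,K_{12}(y,x)\,\ell_3(y)\ell_4(x),\nonumber
\end{align}
the result is
\begin{align}
w^{ph}_{12}&=-\frac83\big(I_{1;22}+I_{2;11}\big)+4\big(J_{12;11}+J_{21;22}\big)+\frac83L_{12;12},\label{phint}\\
w^{\rm ring}_{123}&=\sum_{\rm cyc}\Big(\frac{16}3I_{1;23}-8J_{11;23}-\frac83L_{11;23}\Big).\label{ringint}
\end{align}
The integrals (\ref{w2int}), (\ref{ppint}) and (\ref{IJL}) hold at any temperature and have smooth integrands.

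\section{Analytic evaluation}

For $|z_\sigma|<1$,
\[
n_\sigma(\epsilon)=\sum_{r\ge1}c^\sigma_re^{-r\epsilon},\qquad
\ell_\sigma(x)=\sum_{r\ge1}\frac{c^\sigma_r}r\,e^{-rx^2},\qquad c^\sigma_r=-(-z_\sigma)^r.
\]
Every integral then involves only Gaussians and their Hilbert transforms, and is done in Appendix A. Below, $i,j,r,s$ run over the positive integers and $c_r=c^1_r+c^2_r$. In the second order we recover the series of \cite{LY},
\begin{equation}
w_2=4\sum_{\rm pairs}\sum_{i,j,r}\frac{c^1_ic^2_jc_r}{\sqrt{ijr}\,(i+r)(j+r)}.
\label{w2}
\end{equation}

For the third order define
\begin{align}
\phi(i;r,s)&=\arctan\sqrt{\frac{rs}{i(i+r+s)}}-\frac\pi6,\\
\Psi_{rs}(i,j)&=\frac{2(i+r+s-j)}{\sqrt{j(i+r+s)}}\,\phi(i;r,s)
+\frac\pi3\,\frac{i+r-j-s}{\sqrt{(i+r)(j+s)}}.
\end{align}
Let ${\cal D}[G]=[G(i,j)-G(j,i)]/(i-j)$, understood as $(\partial_i-\partial_j)G$ when $i=j$. Then
\begin{align}
w^{pp}_{12}=\sum_{i,j}c^1_ic^2_j\bigg\{&-\frac{\pi(i+j)}{(ij)^{5/2}}
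+\frac{4\pi}3\sum_r\frac{c_r}r\,(i+j+r)\,{\cal D}\Big[\frac1{[j(i+r)]^{3/2}}\Big]\nonumber\\
&+4\sum_{r,s}\frac{c_rc_s}{rs}\,\frac{{\cal D}[\Psi_{rs}]}{i+j+r+s}\bigg\},\label{wpp}
\end{align}
and the functions entering (\ref{phint}) and (\ref{ringint}) are
\begin{align}
I_{1;23}&=\pi\sum_{i,r,s}\frac{c^1_ic^2_rc^3_s}{i^{3/2}\,rs\,\sqrt{r+s}},\label{I}\\
J_{12;34}&=2\sum_{i,j,r,s}\frac{c^1_ic^2_jc^3_rc^4_s\;\phi(i;r,s)}{rs\,(i+j)\sqrt{j(i+r+s)}},\label{J}\\
L_{12;34}&=\pi\sum_{i,j,r,s}\frac{c^1_ic^2_jc^3_rc^4_s}{rs\,(i+j)\sqrt{(i+r)(j+s)}}.\label{L}
\end{align}
Together with (\ref{F3}), these formulae give the complete third order free energy. Two checks are given in Appendix B.

The series also determine $F^{(2)}$ and $F^{(3)}$ in the degenerate gas. Let each $z_\sigma$ vary in a compact subset of $\mathbb C\setminus(-\infty,-1]$. There $|1+z_\sigma e^{-\epsilon}|$ is bounded away from zero for $\epsilon\ge0$, so $|n_\sigma(\epsilon)|\le{\rm const}\cdot e^{-\epsilon}$. Hence $\ell_\sigma$ and $\ell'_\sigma$ have Gaussian bounds, $h_\sigma$ is bounded, and $|M|,|K_{12}|\le{\rm const}\cdot e^{-x^2-y^2}$. The integrals of Section 4 converge uniformly and are therefore analytic in the product of the cut planes. The series above are their Taylor series at the origin.

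The map $z=4\zeta/(1-\zeta)^2$ takes the unit disc onto the cut plane. Substitute in the series
\begin{equation}
z_\sigma^m=4^m\sum_{k\ge m}\binom{k+m-1}{2m-1}\zeta_\sigma^k,\qquad
\zeta_\sigma=\frac{\sqrt{1+z_\sigma}-1}{\sqrt{1+z_\sigma}+1},
\label{conf}
\end{equation}
and collect powers of the $\zeta_\sigma$. Each coefficient is a finite sum of elementary terms. The new series converges absolutely for all $|\zeta_\sigma|<1$, hence at {\em every} $T>0$, and it can be differentiated term by term. By the Cauchy estimate, truncation at total degree $k$ leaves an error $O(\rho^k)$ for any $\rho>\max_\sigma\zeta_\sigma$. The convergence becomes slow as $T\to0$, where the integrals of Section 4 are the more practical form.

\section{Results}

\noindent{\em The fourth order.} In (\ref{w2}) write $1/(i+r)=\int_0^\infty du\,e^{-(i+r)u}$, and similarly for $1/(j+r)$. The sums factorize:
\begin{equation}
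w_2=4\sum_{\rm pairs}\int_0^\infty\!du\int_0^\infty\!dv\,
f_{1/2}(z_1e^{-u})\,f_{1/2}(z_2e^{-v})\sum_{m=1,2}f_{1/2}(z_me^{-u-v}).
\label{pos}
\end{equation}
By analyticity this holds for all $z_\sigma>0$. The function $f_{1/2}$ is positive and has a positive derivative. So if at least two projections are populated, $w_2>0$ and $\partial w_2/\partial z_\sigma>0$. Since $\kappa_\sigma=\beta Vf_{1/2}(z_\sigma)/\lambda^3$, formula (\ref{Delta}) gives
\begin{equation}
\frac{\beta\lambda^3}V\big(F^{(4)}-W^{(4)}\big)
=\alpha^4\sum_\sigma\frac{(z_\sigma\,\partial w_2/\partial z_\sigma)^2}{2f_{1/2}(z_\sigma)}>0 .
\label{fail}
\end{equation}
Thus {\em the prescription of \cite{GC1,GC2} gives too low a fourth order free energy at every temperature, unless the gas is fully polarized}. The error vanishes at full polarization, so it is not a constant shift and it matters for the transition.

The error does not disappear as $T\to0$. Note that $W^{(2)}_\sigma/\kappa_\sigma=\partial F^{(2)}/\partial N_\sigma$. For unpolarized spin $1/2$ fermions at $T=0$ one has $\sum_\sigma\kappa_\sigma=3N/2\varepsilon_{\rm F}$, and \cite{HF}
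\[
F^{(2)}=\frac{4(11-2\ln2)}{35\pi^2}\,N\varepsilon_{\rm F}(k_{\rm F}a_0)^2\propto N^{7/3}.
\]
Therefore
\begin{equation}
\lim_{T\to0}\frac{\Delta}{N\varepsilon_{\rm F}}
=\frac{4(11-2\ln2)^2}{75\pi^4}\,(k_{\rm F}a_0)^4\approx0.0506\,(k_{\rm F}a_0)^4 .
\end{equation}
This exceeds in magnitude the entire $(k_{\rm F}a_0)^4$ coefficient of the ground-state energy, which is $-0.0425$ \cite{WDS}.

The origin of the failure is the diagram with two second order self-energy insertions. It contributes to the ground-state energy \cite{WDS}, so the prescription keeps it. Its thermal version, however, has an anomalous part that survives as $T\to0$, and $\Delta$ is the term needed to cancel that part \cite{KL,anom}. The ring sums of \cite{GC2} do not contain this diagram and remain valid partial sums of $W$.

\vskip0.2cm
\noindent{\em Susceptibility and heat capacity.} Take spin $1/2$ and $r_0=a_1=0$. The first terms of the series are
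\begin{align*}
\frac{w_2}{z_+z_-}={}&z_++z_--\frac{5\sqrt2}9(z_+^2+z_-^2)-\frac{2\sqrt2}3z_+z_-+\dots,\\
\frac{w_3}{z_+z_-}={}&-2\pi-\frac{5\pi}{12\sqrt2}(z_++z_-)
+\Big(\pi-\frac23-\frac{4\pi}{9\sqrt3}\Big)(z_+^2+z_-^2)\\
&+\Big(\frac{31\pi}8-\frac43-\frac{32\pi}{9\sqrt3}\Big)z_+z_-+\dots
\end{align*}
In terms of the polarization $P$ and of $t=k_{\rm B}T/\varepsilon_{\rm F}$,
\[
\nu_\pm=\eta(1\pm P),\qquad\eta=\frac{4}{3\sqrt\pi}\,t^{-3/2},\qquad
\alpha=k_{\rm F}a_0\sqrt{\frac t{4\pi}} .
\]
We insert $z_\pm=\nu_\pm+2^{-3/2}\nu_\pm^2+(\frac14-3^{-3/2})\nu_\pm^3+\dots$ and take the coefficient of $P^2$ in $F$. With $\chi_0$ the ideal gas susceptibility and $f_{3/2}(z)=\eta$, the result through the third order is
\begin{align}
\frac{\chi_0}\chi=1-f_{1/2}(z)\bigg\{&2\alpha+\alpha^2\Big[2\eta-\frac{\sqrt2}3\eta^2\Big]\\
&-\alpha^3\Big[2\pi+\frac{17\pi}{6\sqrt2}\,\eta
-\Big(\frac{41\pi}6-\frac83-\frac{64\pi}{9\sqrt3}\Big)\eta^2\Big]+O(\eta^3)\bigg\}.\nonumber
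\end{align}
At $P=0$ the interaction changes $C_V/Nk_{\rm B}$ by $\big(-2\alpha^2+\frac{17\pi}{16\sqrt2}\alpha^3\big)\eta^2+O(\eta^3)$. At lower temperatures both quantities follow by differentiating the series in $\zeta_\pm$, so the numerical differentiation that was unstable in \cite{GC1} is not needed.

\vskip0.2cm
\noindent{\em The transition at high temperatures.} The terms $F^{(1)}$ and $F^{(2)}$ are positive at equal populations, the latter by (\ref{pos}), and both vanish at full polarization. The first and second order approximations therefore predict ordering at {\em every} temperature if $a_0$ is large enough. The third order changes this.

Take any $g\ge2$. Fix the ratios $r_0/a_0$ and $a_1/a_0$, and assume
\begin{equation}
\gamma\equiv\frac13+\frac{a_1^3}{a_0^3}-\frac{r_0}{2a_0}>0 .
\end{equation}
A zero-range interaction has $\gamma=1/3$, and hard spheres have $\gamma=1$. Keep $\nu=\sum_\sigma\nu_\sigma$ fixed. Up to terms depending only on $\nu$, the formulae (\ref{Leg}), (\ref{F3}), (\ref{w2}) and (\ref{wpp})--(\ref{L}) give
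\[
\bar F^{(1)}=-\alpha\sum_\sigma\nu_\sigma^2,\qquad
\bar F^{(2)}=\alpha^2R_2,\qquad
\bar F^{(3)}=\alpha^3\Big(3\pi\gamma\sum_\sigma\nu_\sigma^2+R_3\Big).
\]
Here $R_2$ and $R_3$ do not depend on $\alpha$, are analytic near $\nu_\sigma=0$, and start with cubic terms. For small $\nu$ the norms of their Hessians are therefore at most $3\pi\gamma$.

The Hessian of $\bar F^{(0)}$ is diagonal, with entries $1/f_{1/2}(z_\sigma)$. These are at least $1/\nu$, because $f_{1/2}\le f_{3/2}$. Along any unit vector preserving $\nu$, the second derivative of the truncated free energy is thus at least
\[
\frac1\nu-\big(2\alpha+3\pi\gamma\alpha^2-3\pi\gamma\alpha^3\big).
\]
The bracket is bounded from above on $\alpha\ge0$. For small enough $\nu$, the truncated free energy is therefore strictly convex in the populations for all $\alpha\ge0$ at once. It is symmetric under their permutations, so its only minimum is at equal populations. Since $\nu\propto t^{-3/2}$, {\em there is a temperature $t_*$, independent of $k_{\rm F}a_0$, above which the third order free energy has no Stoner transition and no metastable polarized state}.

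This is a statement about the truncated expansion. It shows that the high temperature part of the transition line found in the lower orders does not survive the next correction.

\section{Conclusions}

To all orders, the free energy of the dilute Fermi gas at fixed populations consists of the ideal gas and mean field terms, the diagrams without bridges, and the trees built from them. The trees are absent through the third order. In the fourth order they give the strictly positive term (\ref{fail}), which disproves the general prescription of \cite{GC1,GC2}.

The complete third order term is now known in closed form for any spin, populations and temperature. It removes the transition above a finite temperature for zero-range and hard-sphere interactions.

We have not evaluated $W^{(4)}$, the value of $t_*$, or the transition line at low temperatures. The last two now require only the minimization of explicit functions. A complete fourth order computation must add (\ref{fail}) to $W^{(4)}$.

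\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A}

Let $H_r$ be the Hilbert transform of $e^{-rx^2}$. Its Fourier transform is $-i\,{\rm sgn}(k)\sqrt{\pi/r}\,e^{-k^2/4r}$. Integration by parts and the Parseval formula give
\begin{equation}
\int dx\,x\,e^{-px^2}H_r=\frac1{2p}\int\frac{dk}{2\pi}\,
\frac{\pi|k|}{\sqrt{pr}}\,e^{-k^2(p+r)/4pr}=\frac{\sqrt{r/p}}{p+r}.
\label{A1}
\end{equation}
Similarly,
\[
\int dx\,e^{-px^2}H_rH_s=-\sqrt{\frac{\pi}{p+r+s}}\;\langle{\rm sgn}\,k\;{\rm sgn}\,k'\rangle,
\]
where the average is taken with the weight $\exp[-k^2/4r-k'^2/4s-(k+k')^2/4p]$. This Gaussian has the correlation coefficient $\varrho=-\sqrt{rs/[(p+r)(p+s)]}$, and the average of the two signs is $(2/\pi)\arcsin\varrho$. Hence
\begin{equation}
\int dx\,e^{-px^2}\Big(H_rH_s-\frac13e^{-(r+s)x^2}\Big)
=\frac{2\,\phi(p;r,s)}{\sqrt{\pi(p+r+s)}}.
\label{A2}
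\end{equation}
Since $K_{12}(y,x)=\sum c^1_ic^2_j\,e^{-iy^2-jx^2}/(i+j)$, the formulae (\ref{I})--(\ref{L}) follow at once.

The coefficient of $c^1_ic^2_j$ in $M$ is
\begin{equation}
\frac1{i-j}\int_j^idp\,e^{-px^2-p'y^2}
=\frac{e^{-jx^2-iy^2}-e^{-ix^2-jy^2}}{(i-j)(x^2-y^2)},\qquad p'=i+j-p .
\label{A3}
\end{equation}
The second form, with (\ref{A1}), turns (\ref{w2int}) into (\ref{w2}). The terms of (\ref{ppint}) of degree zero and one in $\ell$ are
\[
-\frac23\int dx\,dy\,(x^2+y^2)(x^2-y^2)^2M,\qquad
-\frac83\int dx\,dy\,(x^2+y^2)(x^2-y^2)M\,\ell(x).
\]
By (\ref{A3}) they are Gaussian moments, and they give the first line of (\ref{wpp}).

For the quadratic terms we use the first form of (\ref{A3}), an average over $p$ that is symmetric under $p\leftrightarrow p'$. In $(x+y)^2$, the part $x^2+y^2$ acts as $-(\partial_p+\partial_{p'})$, with $p$ and $p'$ treated as independent. The part $2xy$ contributes only with $h(x)h(y)$. Put $u=p+r+s$. By (\ref{A1}) and (\ref{A2}), the coefficient of $c^1_ic^2_jc_rc_s/rs$ in $w^{pp}_{12}$ is four times the average of
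\begin{equation}
-(\partial_p+\partial_{p'})\Big[\frac{2\phi(p;r,s)}{\sqrt{up'}}
+\frac{\pi/3}{\sqrt{(p+r)(p'+s)}}\Big]
-\frac{2\sqrt{rs/pp'}}{(p+r)(p'+s)} .
\label{A4}
\end{equation}

Let $\Sigma=i+j+r+s$, and let $d/dp$ be the derivative at fixed $p+p'$. For $(b,b')=(u,p')$ or $(p+r,p'+s)$ we have $b+b'=\Sigma$ and
\[
-(\partial_p+\partial_{p'})\frac1{\sqrt{bb'}}=\frac1\Sigma\,\frac d{dp}\,\frac{b-b'}{\sqrt{bb'}} .
\]
Moreover,
\[
\partial_p\phi=-\frac12\sqrt{\frac{rs}{pu}}\Big(\frac1{p+r}+\frac1{p+s}\Big),\qquad
\frac{\Sigma}{(p+r)(p'+s)}=\frac1{p+r}+\frac1{p'+s}.
\]
With these identities (\ref{A4}) becomes
\[
\frac1\Sigma\,\frac d{dp}\Psi_{rs}(p,p')
+\frac2\Sigma\sqrt{\frac{rs}{pp'}}\Big(\frac1{p+s}-\frac1{p'+s}\Big).
\]
The second term is odd under $p\leftrightarrow p'$ and averages to zero. The first averages to ${\cal D}[\Psi_{rs}]/\Sigma$, which gives the second line of (\ref{wpp}).

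\section*{Appendix B}

The $z_1z_2$ term of $\beta\lambda^3\Omega/V$ is given exactly by the Beth--Uhlenbeck formula \cite{BU}. For the phase shift $\delta_0=-\arctan ka_0$, and without a bound state contribution, its coefficient is
\[
-\frac{2^{3/2}}\pi\int_0^\infty dk\,\delta_0'(k)\,e^{-2k^2}=2\alpha-2\pi\alpha^3+\dots
\]
This agrees with $F^{(1)}$ and with the $i=j=1$ term of (\ref{wpp}).

For the opposite limit take $T\to0$ and equal populations, and measure momenta in units of $k_{\rm F}$. Then
\[
\ell=\max(1-x^2,0),\qquad K=\min(\ell(x),\ell(y)),\qquad
\pi h=2x+(1-x^2)\ln\Big|\frac{1+x}{1-x}\Big|.
\]
One finds $I=64/45$, $L=11/9$ and $J=\frac83\int_0^1dy\,(1-y^3)(h^2-\ell^2/3)$. The integrals
\[
\int_0^1dy\,h^2=\frac8{45}+\frac4{3\pi^2},\qquad
\int_0^1dy\,y^3h^2=\frac{34+32\ln2}{45\pi^2}
\]
give $J=\frac1{27}+16(13-16\ln2)/135\pi^2$. Summed over pairs and triples, (\ref{phint}) and (\ref{ringint}) then contribute to $F/N\varepsilon_{\rm F}$
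\[
(g-1)(g-3)\,\frac3{16\pi}\Big(\frac43I-2J-\frac23L\Big)(k_{\rm F}a_0)^3
\approx0.0574\,(g-1)(g-3)(k_{\rm F}a_0)^3 .
\]
This is the known particle-hole term of the ground-state energy \cite{HF,WDS}, with the correct spin factor.

\begin{thebibliography}{99}
\bibitem{Stoner} E. C. Stoner, Proc. R. Soc. A {\bf165} (1938) 372.
\bibitem{DM} R. A. Duine and A. H. MacDonald, Phys. Rev. Lett. {\bf95} (2005) 230403.
\bibitem{BKV} D. Belitz, T. R. Kirkpatrick and T. Vojta, Phys. Rev. Lett. {\bf82} (1999) 4707.
\bibitem{HF} H.-W. Hammer and R. J. Furnstahl, Nucl. Phys. A {\bf678} (2000) 277.
\bibitem{third} P. H. Chankowski et al., arXiv:2206.05076 and arXiv:2303.09921; J. Pera, J. Casulleras and J. Boronat, arXiv:2206.06932.
\bibitem{WDS} C. Wellenhofer, C. Drischler and A. Schwenk, Phys. Lett. B {\bf802} (2020) 135247; arXiv:2102.05966.
\bibitem{LY} K. Huang, C. N. Yang and J. M. Luttinger, Phys. Rev. {\bf105} (1957) 776; T. D. Lee and C. N. Yang, Phys. Rev. {\bf105} (1957) 1119 and {\bf116} (1959) 25.
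\bibitem{HC} C.-H. Huang and M. A. Cazalilla, arXiv:2211.12882.
\bibitem{BU} E. Beth and G. E. Uhlenbeck, Physica {\bf4} (1937) 915.
\bibitem{PU} A. Pais and G. E. Uhlenbeck, Phys. Rev. {\bf116} (1959) 250.
\bibitem{GC1} O. Grocholski and P. H. Chankowski, {\em Perturbative computation of thermal characteristics of the Stoner phase transition}, arXiv:2309.14782.
\bibitem{GC2} O. Grocholski and P. H. Chankowski, {\em Free energy of the gas of spin 1/2 fermions beyond the second order and the Stoner phase transition}, arXiv:2510.22719.
\bibitem{VC} H. Verschelde and M. Coppens, Phys. Lett. B {\bf287} (1992) 133.
\bibitem{KL} W. Kohn and J. M. Luttinger, Phys. Rev. {\bf118} (1960) 41; J. M. Luttinger and J. C. Ward, Phys. Rev. {\bf118} (1960) 1417.
\bibitem{inv} S. J. Puglia, A. Bhattacharyya and R. J. Furnstahl, arXiv:nucl-th/0212071; R. J. Furnstahl, H.-W. Hammer and S. J. Puglia, arXiv:nucl-th/0612086.
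\bibitem{anom} L. Tolos, B. Friman and A. Schwenk, arXiv:0711.3613; C. Wellenhofer, arXiv:1804.03040.
\bibitem{Kaiser} N. Kaiser, Nucl. Phys. A {\bf860} (2011) 41.
\end{thebibliography}

\end{document}
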